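\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Large deviations for triangles in random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic upper tail of the number of triangles in a uniformly random simple graph with a prescribed degree sequence. The degrees need only satisfy a sparsity condition. They may be heavy-tailed and irregular, and their average may be bounded or may grow. Away from the Poisson regime, the rate is given by a relative entropy problem over weighted graphs that obey the degree constraints. For power-law degrees with index $-\alpha$, this problem has three phases. When $\alpha\in(1,2)$, exceeding the typical count by a constant factor has probability $\exp(-\Theta(n^{2-\alpha}))$, and we identify the constant. Larger deviations have the cost of a single clique and, when $\alpha>2$, eventually that of many cliques. In both cases the constant is explicit. The proofs reveal the edges in a random order and track the entropy produced along the way, so that we never pay for conditioning on the degrees.
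\end{abstract}

\section{Introduction and main results}

A standard way to decide whether a network has surprisingly many triangles is to compare it with a uniformly random graph with the same degrees \cite{Milo}. Observed degree sequences are usually sparse and very inhomogeneous. This leads to the question studied here: given such a degree sequence, what fraction of the graphs that realize it have at least $t$ triangles?

For Erd\H os--R\'enyi graphs the corresponding question is well understood. The order of the logarithmic upper tail was found in \cite{Cha,DK}, following \cite{JOR}. The leading constant is given by a mean-field variational problem. This was proved for dense graphs in \cite{CV}, for moderately sparse graphs in \cite{CD,LZ}, and down to the Poisson regime in \cite{HMS}.

Stegehuis and Zwart \cite{SZ} obtained the upper tail for triangles in scale-free graphs, and Michielan, Stegehuis and Zwart \cite{MSZ} treated cliques and some other subgraphs. Both papers use the Chung--Lu model with random weights. There the additional triangles come from unusually large hubs, so the rare event is really a deviation of the degree sequence. Once the degrees are prescribed, this mechanism is no longer available.

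For prescribed degrees, sharp results are known in two cases. Dhara and Sen \cite{DS} proved a large deviation principle for dense degree sequences. Sparse regular graphs were studied in \cite{BD,Gun,HLM}, and recently by Basak and Karmakar \cite{BK} in the whole localized regime. For other sequences, one can view the uniform graph as a graph with independent edges conditioned on its degrees. Mehrdad \cite{Meh} uses this to transfer upper bounds, and lists upper tails for given degree sequences, with matching lower bounds, as an open problem. The difficulty is that the conditioning typically costs order $n$ or more in the exponent, while in a scale-free graph the exponent we are looking for is $o(n)$.

In this paper we solve the problem for triangles, away from the Poisson regime, for general sparse degree sequences. We then evaluate the answer for power laws.

\paragraph{Notation.} Limits are taken as $n\to\infty$. We write $f\ll g$ for $f=o(g)$, $f\sim g$ for $f/g\to1$, and $f\asymp g$ when $f/g$ stays between two positive constants. The letters $e,f,g$ denote unordered pairs of vertices, and graphs are identified with their edge sets. Constants $c,C>0$ may change from line to line and may depend on fixed parameters, but not on $n$.

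\subsection{Model description}

For each $n$, let $d_1\ge\dots\ge d_n\ge1$ be a graphical sequence. Let $G$ be a uniformly random simple graph with these degrees, let $\PP$ be its law, and let $\triangle_n$ be its number of triangles. Put
\[
M=\sum_{i=1}^n d_i,\qquad J=\sum_{i=1}^{d_1}d_i,\qquad \vol(B)=\sum_{i\in B}d_i .
\]
The neighbors of any vertex have total degree at most $J$. Our sparsity condition is
\begin{equation}\label{eq:sparse}
J\log n\ll M .
\end{equation}
It holds for power laws with index $-\alpha<-1$, and for $d$-regular sequences with $d\ll n/\log n$. Define
\[
w_{ij}=\frac{d_id_j}{M},\qquad p_{ij}=\frac{w_{ij}}{1+w_{ij}}\quad(i\neq j),\qquad \zeta=\sum_{i<j}w_{ij}p_{ij}.
\]
By Lemma~\ref{lem:switch} below, $\PP(ij\in G)\sim p_{ij}$. Note that $p_{ij}\ge1/(M+1)\ge n^{-2}$. The quantity $\zeta$ controls the triangles through vertices of small degree. It is bounded when $\sum_id_i^2=O(M)$.

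A \emph{weighted graph} is a symmetric matrix $q$ with zero diagonal and entries in $[0,1]$. It is \emph{feasible} if $\sum_jq_{ij}\le d_i$ for all $i$. For example, $p$ is feasible. Let
\[
T(q)=\sum_{i<j<k}q_{ij}q_{jk}q_{ik},\qquad c_{ij}(q)=\sum_kq_{ik}q_{jk},\qquad I(q)=\sum_{i<j}h(q_{ij},p_{ij}),
\]
where $h(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$ if $x\ge y$, and $h(x,y)=0$ if $x<y$. The rate will be
\begin{equation}\label{eq:Phi}
\Phi(t)=\min\{I(q):\ q\text{ feasible},\ T(q)\ge t\}.
\end{equation}

\subsection{Main results and discussion}

\paragraph{General degree sequences.} Our main result shows that \eqref{eq:Phi} governs the upper tail.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:sparse}, and let $t=t_n$ satisfy $\log n\ll\Phi(t)\ll t$. Suppose also that
\begin{equation}\label{eq:low}
d_n\gg\log n\qquad\text{or}\qquad(\Phi(t)+\zeta)\log^2n\ll t .
\end{equation}
Then, for every $\eps>0$ and all sufficiently large $n$,
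\[
\PP\big(\triangle_n\ge(1+\eps)t\big)\ \le\ \ee^{-\Phi(t)}\ \le\ \PP\big(\triangle_n\ge(1-\eps)t\big).
\]
\end{theorem}

In particular, $\log\PP(\triangle_n\ge t)\sim-\Phi(t)$ if the assumptions hold for all multiples of $t$ close to $t$, and $\Phi((1\pm\eps)t)/\Phi(t)\to1$ as $n\to\infty$ and then $\eps\downarrow0$. The degree distribution need not converge, and $t$ may be of the order of the mean or much larger.

Formula \eqref{eq:Phi} says that raising an edge probability costs the same as in a graph with independent edges. The degrees act as a budget: a vertex that gains edges in one place must lose them elsewhere. That this loss is free to first order is part of the theorem.

The assumption $\Phi(t)\ll t$ excludes the Poisson regime, in which triangles are created one at a time. For $d$-regular graphs and deviations of the order of the mean it amounts to $d\gg\log n$, which is the correct threshold \cite{BK}. When small degrees are present, \eqref{eq:low} asks for an additional margin, which we have not tried to optimize.

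\paragraph{Power-law degrees: a denser core.} Now fix $\alpha>1$ and $a>0$, and suppose that
\begin{equation}\label{eq:power}
d_i\le C(n/i)^{1/\alpha}\ \text{ for all }i,\qquad d_i\sim(an/i)^{1/\alpha}\ \text{ whenever }1\ll i\ll n .
\end{equation}
Thus the fraction of degrees above a large level $x$ is about $ax^{-\alpha}$. Put $N=anM^{-\alpha/2}\asymp n^{1-\alpha/2}$. When $\alpha<2$, about $N$ vertices have degree at least $\sqrt M$, and the vertices of ranks $uN$ and $vN$ are adjacent with probability close to
\[
\kappa(u,v)=\frac1{1+(uv)^{1/\alpha}} .
\]
For a symmetric measurable $\varphi:(0,\infty)^2\to[0,1]$, let
\[
T_\infty(\varphi)=\frac16\iiint\varphi(u,v)\varphi(v,z)\varphi(u,z)\,du\,dv\,dz,\qquad I_\infty(\varphi)=\frac12\iint h(\varphi,\kappa).
\]
The typical value of $\triangle_n/N^3$, found in \cite{GHSS}, is $x_0=T_\infty(\kappa)=\frac1{12}\big(\alpha\pi/\sin(\alpha\pi/2)\big)^3$.

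\begin{theorem}\label{thm:core}
Assume \eqref{eq:power} with $\alpha\in(1,2)$. For every $x>x_0$,
\[
\lim_{n\to\infty}\frac{\log\PP(\triangle_n\ge xN^3)}{N^2}=-\Lambda(x),\qquad \Lambda(x)=\inf\{I_\infty(\varphi):T_\infty(\varphi)\ge x\}.
\]
On $(x_0,\infty)$, the function $\Lambda$ is positive, finite, continuous and strictly increasing.
\end{theorem}

With random weights, a deviation by a constant factor has polynomially small probability when $\alpha>4/3$, and speed $n^{1-3\alpha/4}\log n$ when $\alpha<4/3$ \cite{SZ}. With given degrees the transition at $4/3$ disappears. The speed is $n^{2-\alpha}$ throughout, with no logarithmic factor.

\paragraph{Larger deviations: a single clique.} Further out in the tail, it is asymptotically optimal to join the $(6t)^{1/3}$ vertices of largest degree into a clique.

\begin{theorem}\label{thm:clique}
Assume \eqref{eq:power}, and let $t=n^{\gamma+o(1)}$ with $\max(0,3-3\alpha/2)<\gamma<3/(1+\alpha)$. Then
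\[
\lim_{n\to\infty}\frac{\log\PP(\triangle_n\ge t)}{(6t)^{2/3}\log n}=-\frac{2\gamma+3\alpha-6}{6\alpha}.
\]
\end{theorem}

\paragraph{The case $\alpha>2$: many cliques.} The degrees do not allow a clique on more than order $n^{1/(1+\alpha)}$ vertices. Beyond $\gamma=3/(1+\alpha)$ the degree constraints therefore become active. The best strategy is then to split all vertices of degree above some level $D$ into cliques of vertices with nearly equal degrees.

\begin{theorem}\label{thm:many}
Assume \eqref{eq:power} with $\alpha>2$, and let $t=n^{\gamma+o(1)}$ with $3/(1+\alpha)<\gamma<1$. Then
\[
\log\PP(\triangle_n\ge t)\sim-\frac{3(\alpha-2)}{\alpha-1}\,\frac tD\,\log\frac n{D^2},\qquad\text{where}\quad D=\Big(\frac{\alpha an}{6(\alpha-2)t}\Big)^{1/(\alpha-2)} .
\]
\end{theorem}

Every graph with these degrees has at most $\sum_i\min(i,d_i)^2$ triangles. This is $O(n^{3/(1+\alpha)})$ for $\alpha<2$ and $O(n\log n)$ for $\alpha\ge2$. Theorems~\ref{thm:core}--\ref{thm:many} thus cover every attainable polynomial order, except for the boundary exponents $3/(1+\alpha)$ and $1$. We determine probabilities only. We do not describe the conditioned graph, and we do not treat the lower tail.

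\paragraph{The method.} We condition $G$ on the rare event and reveal a small random sample of its edges. The posterior probabilities of the unseen edges form a weighted graph, which is automatically feasible. We show that it has small cost and nearly $t$ triangles.

That conditioning on a random sample destroys correlations is the idea of the pinning lemma \cite{Mon,RT}. Kozma and Samotij \cite{KS} used it for lower tails under product measures. Our measure is not a product, and its conditional edge probabilities are known only up to a factor $1+o(1)$. Summed over all pairs, these errors can far exceed $\Phi(t)$. We therefore use a convex potential that ignores small relative changes. The edge probabilities come from a switching argument as in \cite{GHSS,GO}, and the parameter $J$ appears in \cite{GO}. Building the graph edge by edge alongside an independent one, as we do for the lower bound, is familiar from sandwich theorems \cite{KV,DFRS}.

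\subsection{Organization of the paper}

Section~\ref{sec:tools} introduces the revealing process. The two inequalities of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:power} treats power laws. Three auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Revealing the edges in random order}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:lower} and Appendix~\ref{app} we work under the assumptions of Theorem~\ref{thm:main}, and write $R=\Phi(t)$.

\subsection{Entropy functions}

Let $\phi(x,y)=x\log(x/y)-x+y$. Let $\phi_+(x,y)$ equal $\phi(x,y)$ if $x>y$, and $0$ otherwise. Both functions are jointly convex and homogeneous of degree one. The function $h(x,y)$ is nondecreasing in $x$ and nonincreasing in $y$. We use the elementary inequalities
\begin{equation}\label{eq:elem}
h(x,y)\ge\phi_+(x,y)\ge(\sqrt x-\sqrt y)_+^2,\qquad x\le2y+h(x,y),\qquad h(sx,sy)\le s\,h(x,y)
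\end{equation}
for $s\in(0,1]$. Differentiating in $s$ shows that
\begin{equation}\label{eq:int}
\int_0^s\phi_+\Big(x,\ \frac{y(1-\sigma x)}{1-\sigma y}\Big)\,d\sigma=h(sx,sy)\qquad(0\le sx<1,\ 0<sy<1).
\end{equation}

Let $\psi(r)=\max\{T(q):q\text{ feasible},\ I(q)\le r\}$. Since $I(sq)\le sI(q)$ and $T(sq)=s^3T(q)$, we have
\begin{equation}\label{eq:scale}
\psi(R)=t,\qquad \psi(r')\le(r'/r)^3\psi(r)\quad\text{for }r'\ge r>0 .
\end{equation}

\subsection{Conditional edge probabilities}

Let $\QQ$ be any law on the graphs with degrees $(d_i)$, and let $F$ satisfy $\QQ(F\subseteq G)>0$. Define
\[
\QQ_e(F)=\QQ(e\in G\setminus F\mid F\subseteq G),\qquad r_i=d_i-\deg_F(i),\qquad M_F=M-2|F| .
\]
Since the degrees are fixed,
\begin{equation}\label{eq:rows}
\sum_j\QQ_{ij}(F)=r_i,\qquad\sum_e\QQ_e(F)=M_F/2 .
\end{equation}
For the uniform law we have the following estimate.

\begin{lemma}\label{lem:switch}
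Fix $c>0$. Uniformly over $F$ with $\PP(F\subseteq G)>0$ and $M_F\ge cM$, and over $ij\notin F$,
\[
\PP_{ij}(F)=(1+o(1))\frac{r_ir_j}{M_F+r_ir_j}.
\]
\end{lemma}

Sample $G$ from $\QQ$, and give its edges independent arrival times, uniform on $[0,1]$. Let $F_\tau$ be the set of edges that have arrived by time $\tau$. Every graph has $M/2$ edges, so
\begin{equation}\label{eq:law}
\QQ(F_\tau=F)=\tau^{|F|}(1-\tau)^{M/2-|F|}\,\QQ(F\subseteq G).
\end{equation}
For the same reason, given the history up to time $\tau$, the graph $G$ has law $\QQ(\,\cdot\mid F\subseteq G)$ with $F=F_\tau$. Hence $(F_\tau)$ is a Markov chain that adds $e$ at rate $\QQ_e(F_\tau)/(1-\tau)$.

We need the standard entropy formula for jump processes, which follows from the likelihood ratio in \cite{Jac}. Suppose that two processes start from the same graph and add pairs at bounded predictable rates $\lambda_e$ and $\mu_e$ on a compact time interval, with $\lambda_e=0$ whenever $\mu_e=0$. Then the relative entropy of the first with respect to the second is
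\begin{equation}\label{eq:girsanov}
\EE\int\sum_e\phi(\lambda_e,\mu_e)\,d\tau ,
\end{equation}
where the expectation refers to the first process.

\subsection{Vertices of small degree}

By \eqref{eq:low}, we can choose $K=K_n$ with $\log n\ll K\le\log^2n$ such that either $K<d_n$ or $K^2(R+\zeta)\ll t$. Let $U=\{i:d_i>K\}$, and let $q[U]$ be $q$ with all entries outside $U\times U$ set to zero. Only the triangles inside $U$ matter.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item[(a)] For fixed $\eps>0$ and large $n$, $\PP\big(\triangle_n-T(G[U])\ge\eps t\big)\le\ee^{-2R}$.
\item[(b)] If $q$ is feasible and $I(q)\le R$, then $T(q)-T(q[U])=o(t)$.
\end{enumerate}
\end{lemma}

\section{The upper bound}\label{sec:upper}

Fix $\eta\in(0,1/20)$ and an event $A$ with $\PP(A)\ge\ee^{-R-1}$. Let $\QQ=\PP(\,\cdot\mid A)$, and run the revealing process under $\QQ$. All expectations in this section refer to this process. Define
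\[
L(F)=-\log\PP(A\mid F\subseteq G).
\]
Let $x(F)$ be the weighted graph with entries $\QQ_e(F)$ for $e\subseteq U$, and zero elsewhere. It is feasible by \eqref{eq:rows}. The proof has three steps.
\begin{enumerate}
\item We show that the cost of $(1-\eta)x(F_\tau)$ is at most $L(F_\tau)$.
\item We find an early time at which the sides of a triangle are nearly independent given $F_\tau$.
\item We combine these facts to bound the mean number of triangles under $\QQ$.
\end{enumerate}

The relative entropy of $\QQ(\,\cdot\mid F\subseteq G)$ with respect to $\PP(\,\cdot\mid F\subseteq G)$ is $L(F)$. By \eqref{eq:girsanov} and the data processing inequality,
\begin{equation}\label{eq:production}
L(F)\ \ge\ \int_\tau^1\EE\Big[\sum_e\phi\big(\QQ_e(F_u),\PP_e(F_u)\big)\ \Big|\ F_\tau=F\Big]\frac{du}{1-u}.
\end{equation}

Put $\chi=(\log n/K)^{1/3}=o(1)$. Call $F_\tau$ \emph{$\chi$-typical} if $M_{F_\tau}/((1-\tau)M)$ and all the ratios $r_i/((1-\tau)d_i)$, $i\in U$, lie in $[1-\chi,1+\chi]$. Given $G$, the variables $r_i$ and $M_{F_\tau}/2$ are binomial, and $\chi^2K\gg\log n$. Chernoff's bound therefore gives the following for large $n$ and $\tau\le1/2$, \emph{whatever the law of $G$}.
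\begin{itemize}
\item $F_\tau$ is $\chi$-typical with probability at least $1-n^{-20}$.
\item Given a $\chi$-typical $F_\tau$, each $F_u$ with $\tau\le u\le1-\eta/2$ is $3\chi$-typical with probability at least $1-n^{-20}$.
\end{itemize}
When $u\le1-\eta/2$ and $F_u$ is $3\chi$-typical, Lemma~\ref{lem:switch} gives
\begin{equation}\label{eq:typical}
\PP_e(F_u)=(1+o(1))\frac{(1-u)p_e}{1-up_e}\qquad(e\subseteq U,\ e\notin F_u).
\end{equation}

\subsection{The cost of the posterior}

\begin{proposition}\label{prop:cost}
For large $n$, if $\tau\le1/2$ and $F_\tau=F$ is $\chi$-typical, then $I\big((1-\eta)x(F)\big)\le L(F)$.
\end{proposition}

\begin{proof}
Put $s=1-\eta$ and $u=\tau+\sigma(1-\tau)$ with $\sigma\in[0,s]$. Then $1-u=(1-\sigma)(1-\tau)\ge\eta/2$ and $du/(1-u)=d\sigma/(1-\sigma)$. Fix $e\subseteq U$ with $e\notin F$, and write $x_e=\QQ_e(F)$. Given $F_\tau=F$, the variable $\QQ_e(F_u)$ has mean $(1-\sigma)x_e$, and $e\notin F_u$ with probability $1-\sigma x_e$. By \eqref{eq:typical}, with $y_e=p_e/s$,
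\[
\EE[\PP_e(F_u)\mid F_\tau=F]\le(1+o(1))\frac{(1-u)p_e}{1-up_e}(1-\sigma x_e)+n^{-20}\le(1-\sigma)\frac{y_e(1-\sigma x_e)}{1-\sigma y_e}.
\]
The last step uses $p_e\ge n^{-2}$ and $(1-\tau)(1-\sigma p_e)\le1-up_e$. Now use $\phi\ge\phi_+$, Jensen's inequality and homogeneity. The contribution of $e$ to \eqref{eq:production} is then at least
\[
\int_0^s\phi_+\Big(x_e,\frac{y_e(1-\sigma x_e)}{1-\sigma y_e}\Big)d\sigma=h(sx_e,p_e),
\]
by \eqref{eq:int}. Summing over $e$ completes the proof.
\end{proof}

\subsection{Approximate independence}

Let $\Gamma=(1+2\eta)/(1-4\eta)$. For distinct pairs $e,f\subseteq U$ outside $F$ with $\QQ_f(F)>0$, define
\[
W_{f,e}(F)=\QQ_f(F)\Big(\sqrt{\QQ_e(F+f)}-\sqrt{\Gamma\,\QQ_e(F)}\Big)_+^2 .
\]
In all other cases put $W_{f,e}(F)=0$, and let $W=\sum_{f,e}W_{f,e}$. Thus $W$ measures how much seeing one more edge raises the probabilities of the others.

\begin{lemma}\label{lem:pin}
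There is a $\tau\in[\eta,2\eta]$ with $\EE W(F_\tau)\le CR$, where $C$ depends only on $\eta$.
\end{lemma}

\begin{proof}
For $e\subseteq U$, let $Z_e=[(1-4\eta)p_e,(1+2\eta)p_e]$ and $\Psi_e(x)=\min_{y\in Z_e}\phi(x,y)$. This function is convex and continuously differentiable on $(0,\infty)$. Its second derivative is $0$ inside $Z_e$ and $1/x$ outside. Let
\[
B_e(x',x)=\Psi_e(x')-\Psi_e(x)-\Psi_e'(x)(x'-x)\ \ge0 .
\]
The interval $Z_e$ has mass $\log\Gamma$ under $dv/v$, and $x'-v$ decreases in $v$. Hence, for $x'\ge\Gamma x>0$,
\begin{equation}\label{eq:bregman}
B_e(x',x)=\int_x^{x'}(x'-v)\Psi_e''(v)\,dv\ge\int_{\Gamma x}^{x'}(x'-v)\frac{dv}v=\phi(x',\Gamma x)\ge\big(\sqrt{x'}-\sqrt{\Gamma x}\big)^2 .
\end{equation}

Write $x_e=\QQ_e(F_\tau)$ for every pair $e$, and let $\sum'_e$ denote the sum over $e\subseteq U$ with $e\notin F_\tau$. Define
\[
V(\tau)=\EE{\sum_e}'\Psi_e(x_e),\qquad\mathcal E(\tau)=\EE\sum_e\phi\big(x_e,\PP_e(F_\tau)\big).
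\]
By \eqref{eq:production} at time $0$, we have $\int_0^1\mathcal E(\tau)\,d\tau\le R+1$.

Let $\tau\le3\eta$. If $F_\tau$ is $\chi$-typical, then \eqref{eq:typical} shows that $y=\PP_e(F_\tau)$ lies in $[(1-4\eta)p_e,(1+\eta)p_e]$ for each $e$ in $\sum'$. For such $y$ we have $\Psi_e(x)\le\phi(x,y)$. We also have $x\Psi_e'(x)\le C\phi(x,y)$. Indeed, the left side is positive only if $x/y\ge(1+2\eta)/(1+\eta)$, and then it is at most $x\log(x/y)$. Both $\Psi_e(x)$ and $x\Psi_e'(x)$ are at most $C\log n$ on $[0,1]$, so the atypical $F_\tau$ contribute $o(1)$. Therefore
\begin{equation}\label{eq:V}
V(\tau)+\EE{\sum_e}'\big(x_e\Psi_e'(x_e)\big)_+\le C(\mathcal E(\tau)+1).
\end{equation}

The forward equation of the Markov chain gives
\[
(1-\tau)V'(\tau)=\EE{\sum_e}'\Big[\sum_{f\ne e}x_f\Big(\Psi_e\big(\QQ_e(F_\tau+f)\big)-\Psi_e(x_e)\Big)-x_e\Psi_e(x_e)\Big],
\]
where $f$ ranges over all pairs with $x_f>0$. Terms with $x_e=0$ vanish, and we omit them. With $m=M_{F_\tau}/2$ the number of unseen edges,
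\[
\sum_{f\ne e}x_f\big(\QQ_e(F_\tau+f)-x_e\big)=(m-1)x_e-(m-x_e)x_e=-x_e(1-x_e).
\]
Together with \eqref{eq:bregman} and \eqref{eq:V}, this yields
\begin{align*}
\EE W(F_\tau)&\le\EE{\sum_e}'\sum_{f\ne e}x_fB_e\big(\QQ_e(F_\tau+f),x_e\big)\\
&=(1-\tau)V'(\tau)+\EE{\sum_e}'\big[x_e(1-x_e)\Psi_e'(x_e)+x_e\Psi_e(x_e)\big]\\
&\le(1-\tau)V'(\tau)+C(\mathcal E(\tau)+1).
\end{align*}
Choose $\tau_1\in[2\eta,3\eta]$ with $\mathcal E(\tau_1)\le(R+1)/\eta$. Then $V(\tau_1)\le CR$ by \eqref{eq:V}. Divide the last display by $1-\tau$ and integrate over $[\eta,\tau_1]$. Since $V\ge0$ and $W\ge0$, we get $\int_\eta^{2\eta}\EE W(F_\tau)\,d\tau\le CR$.
\end{proof}

\begin{proposition}\label{prop:count}
At the time $\tau$ of Lemma~\ref{lem:pin},
\[
\sqrt{(1-\tau)^3\,\EE T(G[U])}\ \le\ \sqrt{\Gamma^3\,\EE T(x(F_\tau))}+C\sqrt R .
\]
\end{proposition}

\begin{proof}
For each triple of vertices in $U$, fix an order $e,f,g$ of its sides. Let $z$ be the probability that $e,f,g\in G\setminus F$ given $F_\tau=F$, and write $x=x(F)$. If $z>0$, then
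\[
z=x_e\,\QQ_f(F+e)\,\QQ_g(F+e+f).
\]
Replace $\QQ_g(F+e+f)$ by $\Gamma\QQ_g(F+e)$, then $\QQ_g(F+e)$ by $\Gamma x_g$, and finally $\QQ_f(F+e)$ by $\Gamma x_f$. Keeping track of the three errors gives
\begin{equation}\label{eq:three}
\sqrt z\le\sqrt{\Gamma^3x_ex_fx_g}+\sqrt{x_eW_{f,g}(F+e)}+\sqrt{\Gamma W_{e,g}(F)}+\sqrt{\Gamma^2W_{e,f}(F)} .
\end{equation}
By \eqref{eq:law}, $\QQ(F_\tau=F)\,x_e\le\tau^{-1}\QQ(F_\tau=F+e)$. Hence
\[
\EE\big[x_eW_{f,g}(F_\tau+e)\big]\le\eta^{-1}\,\EE W_{f,g}(F_\tau).
\]
Two distinct pairs lie in at most one triangle. So the squares of the last three terms in \eqref{eq:three}, summed over triples, have expectation at most $C\,\EE W(F_\tau)\le CR$. The sum of $z$ over triples has expectation $(1-\tau)^3\EE T(G[U])$. The claim follows from Minkowski's inequality.
\end{proof}

\subsection{Proof of the first inequality in Theorem~\ref{thm:main}}

Suppose that $\PP(\triangle_n\ge(1+\eps)t)>\ee^{-R}$ along a subsequence. By Lemma~\ref{lem:low}(a), the event $A=\{T(G[U])\ge(1+\eps/2)t\}$ has probability at least $\ee^{-R-1}$ for large $n$. Take $\tau$ from Lemma~\ref{lem:pin}. Bayes' rule gives
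\[
\QQ(F_\tau=F)=\PP(F_\tau=F)\,\ee^{-L(F)}/\PP(A).
\]
So $\EE\,\ee^{L(F_\tau)}\le\ee^{R+1}$, and $\QQ(L(F_\tau)>R+1+y)\le\ee^{-y}$ for $y>0$. By Proposition~\ref{prop:cost} and \eqref{eq:scale}, and since $R\to\infty$,
\[
(1-\eta)^3\,\EE T(x(F_\tau))\le t\,\EE\big[\max(1,L(F_\tau)/R)^3\big]+n^{3-20}=(1+o(1))t .
\]
As $R\ll t$, Proposition~\ref{prop:count} now gives $(1-2\eta)^3(1+\eps/2)\le\Gamma^3(1-\eta)^{-3}$. This is false for small $\eta$. \qed

\section{The lower bound}\label{sec:lower}

Fix a small $\eps>0$. We construct a law $\QQ$ on graphs with degrees $(d_i)$ such that
\begin{equation}\label{eq:goal}
\mathrm{KL}(\QQ\,\|\,\PP)\le(1-\eps+o(1))R,\qquad\QQ\big(\triangle_n\ge(1-7\eps)t\big)\to1 ,
\end{equation}
where $\mathrm{KL}$ denotes relative entropy. For every event $A$ we have $\QQ(A)\log(1/\PP(A))\le\mathrm{KL}(\QQ\|\PP)+\log2$. So \eqref{eq:goal} proves the second inequality of Theorem~\ref{thm:main}, with $7\eps$ in place of $\eps$.

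By passing to subsequences, we may assume that $R=O(M)$ (\emph{Case 1}) or $R\gg M$ (\emph{Case 2}). The next lemma is the only place where the logarithm in \eqref{eq:sparse} is needed.

\begin{lemma}\label{lem:volume}
In Case 1, every set of $O(JR/t)$ vertices has volume $o(M)$.
\end{lemma}

\subsection{Preparing the optimizer}

Let $q$ be a minimizer in \eqref{eq:Phi}, restricted to $U$. By Lemma~\ref{lem:low}(b), $T(q)=(1-o(1))t$. Let $\delta=\delta_n\to0$ so slowly that $1/\delta\ll\min(K,R/\log n,\sqrt t)$. In Case 1, Lemma~\ref{lem:volume} allows us to require in addition that all sets of at most $JR/(\delta t)$ vertices have volume at most $\beta M$, for some $\beta=\beta_n\downarrow0$.

\emph{Busy vertices.} Call a pair \emph{elevated} if $q_e>(1+\eps/2)p_e$. Such pairs satisfy $q_e\le Ch(q_e,p_e)$, so their total weight is at most $CR$.

In Case 1, lower $q_e$ to $p_e$ on all elevated pairs with $c_e(q)<\delta t/R$. This decreases $T(q)$ by at most $C\delta t$. Feasibility gives $\sum_jc_{ij}(q)\le\sum_kq_{ik}d_k\le J$. So each vertex $i$ now lies in at most $JR/(\delta t)$ elevated pairs, and the sum of $p_{ij}$ over these pairs is at most $\beta d_i$. Put $\rho=(\log(1/\beta))^{-1/2}=o(1)$. Call $i$ \emph{busy} if the sum of $q_{ij}$ over its elevated pairs is at least $\rho d_i$. By convexity and homogeneity of $\phi$, a busy vertex satisfies
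\[
\sum_jh(q_{ij},p_{ij})\ge\rho d_i\log\frac{\rho}{\ee\beta}\gg d_i .
\]
In Case 2, we leave $q$ unchanged and call all $n$ vertices busy. In both cases,
\begin{equation}\label{eq:busy}
\vol(\text{busy vertices})=o(R).
\end{equation}

\emph{Heavy pairs.} Call $e$ \emph{heavy} if $c_e(q)\ge\delta t$. Since $\sum_eq_ec_e(q)\le3t$, the heavy pairs have total weight at most $3/\delta$. Triangles with two or more heavy sides thus contribute at most $9/\delta^2=o(t)$ to $T(q)$. Let $q'$ be $q$ with the heavy entries set to zero. Let $H$ consist of the $\lceil3/\delta\rceil$ heavy pairs with the largest $c_e(q')$, or of all heavy pairs if there are fewer. Then
\[
\sum_{e\in H}c_e(q')\ge\sum_{e\text{ heavy}}q_ec_e(q').
\]

\emph{A graph with independent edges.} Put $s=1-\eps$ and $y=(1-\eps)q'$. Let the $\xi_e$ be independent and uniform on $[0,1]$, and define
\[
Y_\tau=H\cup\{e:\xi_e\le\tau y_e\}.
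\]
By the choice of $H$, we have $\EE T(Y_s)\ge(1-\eps)^6(1-o(1))t$. Two distinct triangles are independent unless they share a side that is not heavy. Hence $\operatorname{Var}T(Y_s)\le(1+3\delta t+3|H|)\,\EE T(Y_s)$, and
\begin{equation}\label{eq:Y}
T(Y_s)/\EE T(Y_s)\to1\quad\text{in probability.}
\end{equation}

\subsection{A tilted revealing process}

We define a process $(F_\tau)_{0\le\tau\le s}$ that starts from $F_0=H$. A vertex $i\in U$ is \emph{active} as long as the following conditions have held at all times so far:
\begin{equation}\label{eq:active}
r_i\ge\Big(1-\frac\eps{10}\Big)(1-\tau)d_i,\qquad M_{F_\tau}\ge\frac{\eps M}2,\qquad\text{and, in Case 1,}\quad M_{F_\tau}\le\Big(1+\frac\eps{10}\Big)(1-\tau)M .
\end{equation}
A pair is active if both of its endpoints are. Put
\[
\mu_e=\frac{\PP_e(F_\tau)}{1-\tau},\qquad\nu_e=\frac{y_e}{1-\tau y_e}\,\mathbf 1\{e\text{ active},\ e\notin F_\tau\}.
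\]
Pairs are added in two ways.
\begin{itemize}
\item An active pair is added at the moment it enters $Y_\tau$, if it is not yet present.
\item A pair with no busy endpoint is also added at rate $(\mu_e-\nu_e)_+$.
\end{itemize}
In the filtration of $(F_\tau)$, the total rate of $e$ is $\lambda_e=\nu_e$ if $e$ has a busy endpoint, and $\lambda_e=\max(\mu_e,\nu_e)$ otherwise. At time $s$, we choose $G$ uniformly among the graphs with degrees $(d_i)$ that contain $F_s$. Let $\QQ$ be the law of $G$.

Let $\theta=1$ in Case 1 and $\theta=\eps$ in Case 2. For an active pair $ij\notin F_\tau$, \eqref{eq:active} gives $r_ir_j/M_{F_\tau}\ge(1-3\eps/10)\theta(1-\tau)w_{ij}$. With $\check p=(1-\eps/2)p$, Lemma~\ref{lem:switch} then shows that
\begin{equation}\label{eq:mu}
\mu_e\ge\theta\,\frac{\check p_e}{1-\tau\check p_e}\qquad(e\text{ active},\ e\notin F_\tau).
\end{equation}
In particular, $\lambda_e=0$ whenever $\mu_e=0$. Since $|H|\ll K$, Lemma~\ref{lem:switch} also gives $\PP(H\subseteq G)\ge(2n^2)^{-|H|}=\ee^{-o(R)}$. So $F_s$ can always be completed, and $\QQ$ is well defined.

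\begin{lemma}\label{lem:KL}
$\mathrm{KL}(\QQ\|\PP)\le(1-\eps)R+o(R)$.
\end{lemma}

\begin{proof}
Compare $(F_\tau)$ with the process that reveals $G\setminus H$ under $\PP(\,\cdot\mid H\subseteq G)$, whose rates are $\mu_e$. By \eqref{eq:girsanov} and data processing,
\[
\mathrm{KL}(\QQ\|\PP)\le o(R)+\EE\int_0^s\sum_e\phi(\lambda_e,\mu_e)\,d\tau .
\]
We have $\phi(\lambda_e,\mu_e)\le\phi_+(\nu_e,\mu_e)+\mu_e\mathbf 1\{e\text{ has a busy endpoint}\}$. By \eqref{eq:rows} and \eqref{eq:busy}, the second terms sum to $o(R)$.

If $e$ is active and $e\notin F_\tau$, then $e\notin Y_\tau$. This has probability at most $1-\tau y_e$. Use \eqref{eq:mu}, the bound $\phi_+(v,\theta b)\le\phi_+(v,b)+v\log(1/\theta)$, and then \eqref{eq:int} and \eqref{eq:elem}. We obtain
\[
\EE\int_0^s\phi_+(\nu_e,\mu_e)\,d\tau\le h(sy_e,s\check p_e)+y_e\log\frac1\theta\le(1-\eps)h(q_e,p_e)+y_e\log\frac1\theta .
\]
The last terms vanish in Case 1. In Case 2 they sum to $O(M)=o(R)$.
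\end{proof}

\begin{lemma}\label{lem:active}
Given the values of $\xi_e$ on any three pairs, each $i\in U$ is active at time $s$ with probability $1-o(1)$. This holds uniformly in $i$, the pairs and the values.
\end{lemma}

\begin{proof}
The conditioning forces at most three jumps, and changes three rates by at most $1/\eps$ each. These effects, and that of $H$, are $o(K)$, and hence negligible below.

If $i$ is busy, all edges of $F_\tau$ at $i$ belong to $Y_\tau$. Since $\sum_jy_{ij}\le d_i$ and $d_i>K$, with high probability $\deg_{Y_\tau}(i)\le\tau d_i+o(d_i)$ for all $\tau$. This follows from Chebyshev's inequality on a fine grid of times, and monotonicity. It gives the first condition in \eqref{eq:active}. In Case 2 we have $F_s\subseteq Y_s$ and, with high probability, $2|Y_s|\le(1-\eps+o(1))M$. This settles Case 2.

Now consider Case 1, and let $i$ not be busy. If $e$ is not elevated, then $y_e\le\check p_e$, so $\lambda_e\le\mu_e$ by \eqref{eq:mu}. If $e$ is elevated, then $\lambda_e\le\mu_e+q_e/\eps$. By \eqref{eq:rows}, edges at $i$ therefore arrive at rate at most $r_i/(1-\tau)+\rho d_i/\eps$. So the process $r_i/(1-\tau)$ has drift at least $-\rho d_i/\eps^2=-o(d_i)$. It has at most $d_i$ jumps, each of size at most $1/\eps$, so its martingale part has second moment at most $d_i/\eps^2$. By Doob's inequality, with high probability it stays above $(1-o(1))d_i$.

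Finally, the same rate bounds and \eqref{eq:busy} give $\sum_e|\lambda_e-\mu_e|=o(M)$ in Case 1. By \eqref{eq:rows}, the process $M_{F_\tau}/(1-\tau)$ then has drift $o(M)$. By Doob's inequality it stays within $o(M)$ of $M$ with high probability. This gives the other two conditions in \eqref{eq:active}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

A triangle of $Y_s$ whose vertices are all active at time $s$ is contained in $F_s$, and so in $G$. By Lemma~\ref{lem:active}, the expected number of other triangles in $Y_s$ is $o(\EE T(Y_s))$. Markov's inequality and \eqref{eq:Y} show that $\triangle_n\ge(1-7\eps)t$ with high probability. Together with Lemma~\ref{lem:KL}, this proves \eqref{eq:goal}. \qed

\section{Power-law degrees}\label{sec:power}

Assume \eqref{eq:power}. Then $M\asymp n$ and $J=O(n^{(2\alpha-1)/\alpha^2})$, so \eqref{eq:sparse} holds. With $b=\min(\alpha,2)$ we have $w_ep_e\le w_e^{\,b}$, and hence
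\begin{equation}\label{eq:zeta}
\zeta\le M^{-b}\Big(\sum_id_i^{\,b}\Big)^2=O\big(n^{2-b}\log^2n\big).
\end{equation}
For each of the three theorems we show that $\Phi(t)$ is asymptotic to the stated rate. In each case the rate is a positive power of $n$, and both the rate and $\zeta$ are smaller than $t$ by a power of $n$. The rate also changes little when $t$ is multiplied by a constant close to $1$. Applying Theorem~\ref{thm:main} at $t/(1\pm\eps)$ then finishes the proof.

We write $\|\cdot\|$ for the Frobenius norm. We use the following bounds from \cite[Theorem 1]{Hoe}:
\begin{equation}\label{eq:hoeffding}
h(x,y)\ge2(x-y)_+^2,\qquad h(x,y)\ge(x-y)_+^2\log\frac{1-y}y\quad(y<1/2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:core}}

Let $\bar\kappa(u,v)=\min(1,(uv)^{-1/\alpha})$ and $\bar p_{ij}=\bar\kappa(i/N,j/N)$, so that $p\le C\bar p$. For any kernel of the form $\varphi(u,v)=k(uv)$, changing variables to $uv$, $vz$, $uz$ gives
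\[
T_\infty(\varphi)=\frac1{12}\Big(\int_0^\infty k(v)v^{-1/2}\,dv\Big)^3 .
\]
This yields the stated value of $x_0$, and shows that $T_\infty(\bar\kappa)<\infty$. Let $q^L$ denote the restriction of $q$ to the vertices in $[N/L,LN]$. Since $\bar\kappa$ is nonincreasing in each variable, comparing sums with integrals gives
\begin{equation}\label{eq:tail}
T(\bar p)-T(\bar p^L)\le o_L(1)N^3 ,
\end{equation}
where $o_L(1)\to0$ as $L\to\infty$, uniformly in large $n$. The same is true of every weighted graph of cost $O(N^2)$.

\begin{lemma}\label{lem:tight}
Fix $r>0$. Uniformly over $q$ with $I(q)\le rN^2$, we have $T(q)-T(q^L)\le o_L(1)N^3$.
\end{lemma}

\begin{proof}
Because $\alpha<2$, comparison with integrals gives
\[
\sum_jp_{ij}\,j^{-1/2}\le CNi^{-1/2},\qquad\sum_jp_{ij}^2\le CN^2/i .
\]
The first bound and the Schur test show that $p$ has operator norm at most $CN$. The second and the Cauchy--Schwarz inequality give $c_{ij}(p)\le CN^2/\sqrt{ij}$.

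Fix a large $B$, and call a pair $\{i,j\}$ \emph{far} if the product of $i$ and $j$ exceeds $BN^2$. Let $b=(q-p)_+$, and let $b'$ be its restriction to the far pairs. On those pairs $p_e\le CB^{-1/\alpha}$. By \eqref{eq:hoeffding}, $\|b\|\le CN$ and $\|b'\|\le CN/\sqrt{\log B}$. Since $q\le p+b$,
\[
T(q)-T(q-b')\le\sum_eb'_ec_e(p+b)\le\sum_eb'_ec_e(p)+\|b'\|\,\|b\|\,(CN+\|b\|).
\]
The last term is $o_B(1)N^3$. By \eqref{eq:elem}, $b'_e\le p_e+h(q_e,p_e)$. A far pair has an endpoint above $\sqrt BN$, so \eqref{eq:tail} gives
\[
\sum_eb'_ec_e(p)\le\sum_{e\text{ far}}p_ec_e(p)+rN^2\cdot\frac{CN}{\sqrt B}=o_B(1)N^3 .
\]
Finally, $q-b'\le CB^{1/\alpha}\bar p$. By \eqref{eq:tail}, the triangles of $q-b'$ with a vertex outside $[N/L,LN]$ have weight at most $B^{3/\alpha}o_L(1)N^3$. Choose first $B$ and then $L$ large.
\end{proof}

Let $\psi_\infty(r)=\sup\{T_\infty(\varphi):I_\infty(\varphi)\le r\}$. We claim that
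\begin{equation}\label{eq:limit}
\psi(rN^2)/N^3\to\psi_\infty(r)<\infty\qquad(r>0).
\end{equation}
For $i,j\in[N/L,LN]$ we have $p_{ij}-\kappa(i/N,j/N)\to0$ uniformly, and these numbers are bounded away from $0$ and $1$. Viewing $q^L$ as a step function with cells of side $1/N$ and using Lemma~\ref{lem:tight}, we get $\limsup\psi(rN^2)/N^3\le\psi_\infty(r')$ for every $r'>r$.

Conversely, let $I_\infty(\varphi)<r$. Restrict $\varphi$ to $[1/L,L]^2$ and average it over the off-diagonal cells. The averages converge in $L^1$, so their cost and triangle weight converge after scaling. The resulting weighted graph is feasible, because its row sums are $O(N)$ while the relevant degrees are of order $\sqrt n\gg N$. Letting $L\to\infty$ gives $\liminf\psi(rN^2)/N^3\ge T_\infty(\varphi)$.

Lemma~\ref{lem:tight} now shows that $\psi_\infty$ is finite. It satisfies the scaling inequality in \eqref{eq:scale}, so it is continuous on $(0,\infty)$. This proves \eqref{eq:limit}.

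It remains to show that $\psi_\infty$ is a strictly increasing bijection from $(0,\infty)$ to $(x_0,\infty)$. Its inverse is then $\Lambda$, and \eqref{eq:limit} gives $\Phi(xN^3)\sim\Lambda(x)N^2$.

By \eqref{eq:hoeffding} and Cauchy--Schwarz, $I(q)\le rN^2$ implies $T(q^L)\le T(p^L)+L^2\sqrt r\,N^3$. With Lemma~\ref{lem:tight}, this gives $\psi_\infty(0+)=x_0$. The indicator of $[0,B]^2$ has finite cost for each $B$, so $\psi_\infty$ is unbounded.

For strict monotonicity, let $I_\infty(\varphi)\le r$ and $S=[B,2B]^2$. By \eqref{eq:elem}, $\iint_S\varphi\le2\iint_S\kappa+2r\le B^2/6$ for a large $B$ that depends only on $r$ and $\alpha$. Replace $\varphi$ by $\varphi+\sigma(1-\varphi)$ on $S$, where $\sigma\in(0,1)$. By convexity, $I_\infty$ increases by at most $\sigma\iint_S\log(1/\kappa)$. Meanwhile $T_\infty$ increases by at least
\[
\sigma^3T_\infty\big((1-\varphi)\mathbf 1_S\big)\ge\frac{\sigma^3}6\Big(B^3-3B\iint_S\varphi\Big)\ge\frac{\sigma^3B^3}{12}.
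\]
These bounds do not depend on $\varphi$, so $\psi_\infty$ is strictly increasing. \qed

\subsection{Proof of Theorem~\ref{thm:clique}}

Let $k=(6t)^{1/3}$. We show that $\Phi(t)\sim\alpha^{-1}k^2\log(k/N)$, which is the stated rate.

The clique on the first $\lceil k\rceil+2$ vertices has at least $t$ triangles. It is feasible because $\gamma<3/(1+\alpha)$. Its pairs have $p_e\ge c(N/k)^{2/\alpha}$, which gives the upper bound on $\Phi(t)$.

Now let $T(q)\ge t$. Since $6T(q)=\operatorname{tr}q^3\le\|q\|^3$, we have $\|q\|\ge k$. By \eqref{eq:zeta}, $\|p\|^2\le2\zeta=o(k^2)$. Fix a small $\eps>0$. Only $o(k^2)$ pairs have index product at most $k^2n^{-\eps}$. So the sum of $(q_e-p_e)_+^2$ over the other pairs is at least $(1-o(1))k^2/2$. These other pairs have $p_e\le Cn^\eps(N/k)^{2/\alpha}=o(1)$. By \eqref{eq:hoeffding},
\[
I(q)\ge(1-o(1))\frac{k^2}2\Big(\frac2\alpha\log\frac kN-\eps\log n\Big).
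\]
Let $\eps\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:many}}

Both $D$ and $n/D^{1+\alpha}$ grow as positive powers of $n$. By \eqref{eq:power}, for fixed $x>0$,
\begin{equation}\label{eq:sums}
\sum_{d_i\ge xD}d_i^2\sim6t\,x^{2-\alpha},\qquad\sum_{d_i\ge xD}d_i\sim S\,x^{1-\alpha},\qquad\text{where }S=\frac{6(\alpha-2)t}{(\alpha-1)D}.
\end{equation}
We show that $\Phi(t)\sim\frac12S\log(n/D^2)$.

\emph{Upper bound.} Take the vertices with degrees in $[(1-\eps)D,LD]$. Starting from the smallest degree, cut them into blocks of consecutive vertices, each as large as the smallest degree in it, and discard the last incomplete block. Their ranks are of order $nD^{-\alpha}\gg D$, so the degrees within a block agree up to a factor $1+o(1)$. Turning each block into a clique gives a feasible graph with $(1+o(1))\sum d_i^2/6$ triangles. By \eqref{eq:sums}, this exceeds $t$ when $L$ is large. The cost is at most $(1+O(\eps))\frac12S\log(n/D^2)$.

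\emph{Lower bound.} Let $q$ be feasible with $T(q)\ge t$ and $I(q)=O(S\log n)$, and fix a small $\eps>0$. Remove the vertices of degree above $Dn^\eps$. By \eqref{eq:sums}, this decreases $T(q)$ by $o(t)$. Let $b=(q-2p)_+$, and let $b'$ consist of the entries of $b$ that are at least $n^{-\eps}$. Write $b_i$ and $b_i'$ for their row sums. Since $b_e\le h(q_e,p_e)$,
\[
\sum_ib_i^2\le2D\,I(q)+\sum_{d_i>D}d_i^2=O(t\log n).
\]
Because $\alpha>2$, we have $\max_ep_e\le n^{-\eps}$, while $T(p)$ and all $c_e(p)$ are bounded. Expanding $q\le2p+b$ gives
\[
T(q)\le T(b')+Cn^{-\eps}\sum_ib_i^2+CI(q)+C=T(b')+o(t).
\]
Using $b'_i\le d_i$ and \eqref{eq:sums}, we find
\[
(6-o(1))t\le6T(b')\le\sum_i(b_i')^2\le D\sum_ib_i'+\sum_id_i(d_i-D)_+=D\sum_ib_i'+6t-DS+o(t).
\]
Hence $\sum_eb'_e\ge(1-o(1))S/2$. When $b'_e>0$, we have $q_e/p_e\ge n^{1-3\eps}/D^2$, and so
\[
h(q_e,p_e)\ge b'_e\big(\log(n/D^2)-3\eps\log n-1\big).
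\]
Sum over $e$ and let $\eps\downarrow0$. \qed

\appendix

\section{Additional proofs for Sections~\ref{sec:tools} and~\ref{sec:lower}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Among the graphs with degrees $(d_i)$ that contain $F$, let $N_1$ contain $ij$ and let $N_0$ not contain it.

In a graph $G$ without $ij$, choose edges $ix$ and $jy$ of $G\setminus F$. There are $r_ir_j$ choices, and $x=y$ is allowed. Then choose an oriented edge $(u,v)$ of $G\setminus F$ with $u,v\notin\{i,j,x,y\}$ and $xu,yv\notin G$. A neighborhood has volume at most $J$, and $d_1\le J$, so there are $M_F-O(J)$ choices. Replacing $ix,jy,uv$ by $ij,xu,yv$ gives a graph with the same degrees that contains $F+ij$.

To reverse this operation in a graph $G'$ that contains $F+ij$, we choose two oriented edges $(x,u)$ and $(y,v)$ of $G'\setminus F$. There are at most $M_F^2$ choices. A choice is valid whenever $i,j,x,y,u,v$ are distinct and $ix,jy,uv\notin G'$, and these conditions exclude $O(JM_F)$ choices. Double counting gives
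\[
N_0\,r_ir_j\,(M_F-O(J))=N_1\,(M_F^2-O(JM_F)).
\]
As $J=o(M_F)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
There is nothing to prove if $K<d_n$, so assume that $K^2(R+\zeta)\ll t$. We use the bound
\begin{equation}\label{eq:apex}
\sum_{k\notin U}w_{ik}w_{jk}\le w_{ij}\sum_{k\notin U}d_k^2/M\le Kw_{ij}.
\end{equation}

(a) At most $KM$ triangles have a vertex outside $U$. If $R\ge M/100$, this is $o(t)$ and we are done. Otherwise, put $m=\lceil2R\rceil$, so that $3m\le M/4$ for large $n$.

Call a sequence of $m$ triangles \emph{admissible} if each has a marked vertex outside $U$, and no two share a vertex outside $U$. A triangle shares a vertex outside $U$ with at most $2K^2$ triangles. So, if $\triangle_n-T(G[U])\ge\eps t$, then $G$ contains at least $(\eps t-2K^2m)^m\ge(\eps t/2)^m$ admissible sequences.

By Lemma~\ref{lem:switch}, $\PP(F\subseteq G)\le\prod_{e\in F}\min(1,3w_e)$ whenever $|F|\le M/4$. In an admissible sequence, the $2m$ edges at marked vertices are distinct, and they differ from the $m$ opposite edges. Let $Z=\sum_ew_eX_e$, where the $X_e$ are independent Bernoulli variables with means $\min(1,3w_e)$. By \eqref{eq:apex}, the expected number of admissible sequences in $G$ is at most $(9K)^m\EE Z^m$.

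Treating $w_e\ge1$ and $w_e<1$ separately gives $\EE\,\ee^{w_eX_e}\le\ee^{12w_ep_e}$. Hence $\EE\,\ee^Z\le\ee^{12\zeta}$, and so $\EE Z^m\le(12\zeta+m)^m$. By Markov's inequality, the probability in (a) is at most
\[
\Big(\frac{18K(12\zeta+m)}{\eps t}\Big)^m\le\ee^{-m}.
\]

(b) Let $b=(q-2p)_+$, so that $\sum_eb_e\le R$ by \eqref{eq:elem}. We have
\[
q_{ki}q_{kj}\le4w_{ki}w_{kj}+b_{ki}q_{kj}+q_{ki}b_{kj}.
\]
Multiply by $q_{ij}$, and sum over $k\notin U$ and $i<j$. Row $k$ of $q$ sums to at most $K$, so the last two terms contribute at most $2KR$. By \eqref{eq:apex}, the first contributes at most $4K\sum_eq_ew_e$. Treating $w_e\ge1$ and $w_e<1$ separately gives $q_ew_e\le2p_ew_e+b_e$. The total is therefore $O(K(R+\zeta))=o(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Suppose that, along a subsequence, $|B|=O(JR/t)$ and $\vol(B)\ge2c_0M$ for a fixed $c_0>0$. Put $D=c_0M/|B|$. The vertices of $B$ with degree below $D$ have volume at most $c_0M$. So the set $B'$ of all vertices with degree at least $D$ has volume at least $c_0M$. By \eqref{eq:sparse},
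\[
t=O(RDJ/M)=o(RD/\log n).
\]
In particular, $D\to\infty$. We obtain a contradiction by showing that $t=\psi(R)\ge cRD/\log n$.

First let $R\le D^2\log n$. For each $i$, at most $d_i$ vertices $j$ have $w_{ij}>1$, and so their volume is at most $J=o(M)$. Choose $i,j,k$ independently from $B'$, with probabilities proportional to the degrees. With probability $1-o(1)$ they are distinct and $w_{ij},w_{jk},w_{ik}\le1$. For such triples, $p_{ij}p_{jk}p_{ik}\ge D^3d_id_jd_k/(8M^3)$. Hence
\[
\psi(R)\ge T(p)\ge cD^3\ge cRD/\log n .
\]

Now let $R>D^2\log n$. For some $D'\ge D$, the vertices with degree in $[D',2D')$ have volume at least $c_0M/(2\log n)>J$. Their number therefore exceeds $d_1\ge D'$, and it is also at least $c_0M/(4D'\log n)$. Put
\[
k=\big\lfloor\min\big(D',\sqrt{R/\log n}\big)\big\rfloor\ge\lfloor D\rfloor .
\]
A clique on $k$ vertices costs at most $k^2\log n$. Since $R=O(M)$, these vertices can be used to form $\ell$ disjoint $k$-cliques, with $cR/(k^2\log n)\le\ell\le R/(k^2\log n)$. Their union is feasible and costs at most $R$. Thus $\psi(R)\ge\ell\binom k3\ge cRD/\log n$.
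\end{proof}

\end{document}
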